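\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Optimal strong convergence rates for variance-corrected Euler-type approximations of stochastic Ginzburg-Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit scheme for stochastic reaction-diffusion equations on an interval with additive space-time white noise and a dissipative polynomial nonlinearity of any odd degree. With $M$ time steps and $N$ modes in the recursion, its strong error is at most $C(M^{-5/4}+N^{-5/2})$. The best orders known so far were $1-\varepsilon$ in time and $3/2-\varepsilon$ in space. For every such equation of degree at least three we show that both new orders are optimal, whichever linear functionals of the noise modes are sampled. In particular, the minimal error for a weighted spatial average of the solution, given $L$ arbitrary nonadaptive linear functionals of the noise, is of exact order $L^{-5/6}$.
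\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the strong approximation of the stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:spde}
 dX_t(x)=\big[\nu\,\partial_x^2X_t(x)+f(X_t(x))\big]\,dt+dW_t(x),
 \qquad X_t(0)=X_t(1)=0,\qquad X_0=\xi,
\end{equation}
for $t\in[0,T]$ and $x\in(0,1)$. Here $\nu>0$, the noise is white in space and time, and $f$ is a polynomial of odd degree $n$ with negative leading coefficient.

The main theorem of Becker \& Jentzen~\cite{BJ} gives the temporal order $1/4-\varepsilon$ for nonlinearity-truncated Euler schemes for~\eqref{eq:spde}. The same order was later obtained for splitting, implicit, and fully discrete schemes; see Br\'ehier et al.~\cite{BCH}, Liu \& Qiao~\cite{LQ}, and Becker et al.~\cite{BGJK}. Methods that see only Wiener increments cannot exceed the order $1/4$, even for the linear equation~\cite{DG,BGJK}. Jentzen \& Kloeden~\cite{JK} proposed to sample the stochastic convolution instead. With these samples Jentzen~\cite{J} (for Lipschitz $f$) and Wang~\cite{W} (for cubic $f$) reached the order $1/2-\varepsilon$.

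The strongest results we know are two recent ones on the torus. Djurdjevac et al.~\cite{DGK} prove the bound $M^{-1+\varepsilon}+N^{-1/2+\varepsilon}$, and they show that these samples allow no temporal order above $1$. Anzeletti et al.~\cite{AGK} sample the stochastic convolution on a space-time grid and prove the bound $M^{-1+\varepsilon}+N^{-3/2+\varepsilon}$ in the discrete $L^2$-norm. In terms of the total number $L$ of Gaussian samples, the latter bound is $L^{-3/5+\varepsilon}$. For multiplicative noise, Davie \& Gaines~\cite{DG} proved that no choice of $L$ linear functionals gives an error of smaller order than $L^{-1/6}$. As noted in~\cite{AGK}, no bound of this type was available for additive noise. We raise both orders and prove the matching lower bounds.

Let us describe the scheme. Let $e_k=\sqrt2\sin(k\pi\,\cdot)$ and $\lambda_k=\nu\pi^2k^2$, and write $W=\sum_k\beta_ke_k$. For $M\in\N$, $N\in\N\cup\{\infty\}$, and $\chi\in(0,\frac1{2n}]$ put $h=T/M$, $t_m=mh$, and
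\begin{align}
 \sigma(x)&=\frac{x(1-x)}{2\nu}-\sum_{k=1}^N\frac{\lambda_kh-1+e^{-\lambda_kh}}{\lambda_k^3h^2}\,e_k(x)^2,\label{eq:sigma}\\
 \tilde f(x,u)&=f(u)+\tfrac12\sigma(x)f''(u)+\tfrac18\sigma(x)^2f^{(4)}(u)+\tfrac h2f(u)f'(u),\label{eq:ftilde}\\
 F(x,u)&=\tilde f\big(x,\max\{-M^\chi,\min\{u,M^\chi\}\}\big).\label{eq:F}
\end{align}
In each step and mode we use the Wiener increment \emph{together with} the increment of the stochastic convolution,
\[
 \eta_{m,k}=\beta_k(t_{m+1})-\beta_k(t_m),\qquad
 \zeta_{m,k}=\int_{t_m}^{t_{m+1}}e^{-\lambda_k(t_{m+1}-s)}\,d\beta_k(s).
\]
These Gaussian pairs are independent for different $(m,k)$ and have explicit covariances. With $b_k=(1-e^{-\lambda_kh})/(\lambda_kh)$ and $\X_0=\xi$, the scheme reads
\begin{equation}\label{eq:recursion}
\begin{split}
 Z_{t_m}&=\sum_{k=1}^N\Big[b_k\langle\X_{t_m},e_k\rangle+\frac{\eta_{m,k}-\zeta_{m,k}}{\lambda_kh}\Big]e_k,\\
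 \langle\X_{t_{m+1}},e_k\rangle&=e^{-\lambda_kh}\langle\X_{t_m},e_k\rangle+hb_k\langle F(\cdot,Z_{t_m}),e_k\rangle+\zeta_{m,k},\qquad k\le N.
\end{split}
\end{equation}
It evaluates one nonlinearity per step. The modes $k>N$ of $\X$ are those of the linear equation, and they never enter the recursion.

Theorem~\ref{thm:main} shows for all $p\in[2,\infty)$ that
\begin{equation}\label{eq:intro}
 \sup_{t\in[0,T]}\Big(\E\big[\|X_t-\X_t\|_{L^2(0,1)}^p\big]\Big)^{1/p}\le C\big(M^{-5/4}+N^{-5/2}\big).
\end{equation}
The initial value may be any $1/2$-H\"older continuous function that vanishes at the boundary. For $N=\infty$ this is the error criterion of~\cite{BJ}, with $5/4$ in place of $1/4-\varepsilon$. The bound also holds in the discrete $L^2$-norm, and the supremum can be moved inside the expectation at an arbitrarily small loss in the orders.

The spatial order should be read as in~\cite{AGK}: the linear part is not discretized, and discarding its high modes would add an $L^2$-error of order $N^{-1/2}$. However, the first $N$ Fourier coefficients of $\X$ and the values of $\X$ on the space-time grid depend on only $O(MN)$ Gaussian samples. With $M=N^2$ they have error $O(L^{-5/6})$ from $L$ samples. Proposition~\ref{prop:lower} and Corollary~\ref{cor:complexity} show that the exponents $5/4$, $5/2$, and $5/6$ cannot be improved for any equation~\eqref{eq:spde} with $n\ge3$, even if only one Fourier coefficient of $X_T$ is wanted.

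The proof of~\eqref{eq:intro} has three ingredients. The linearized one-step map is self-adjoint, which gives stability without moment bounds for the scheme. The terms containing $\sigma$ restore the variance lost by averaging and projecting the noise, so that the main part of the defect consists of differences of Wick powers. Finally, a parabolic product rule separates these differences from their random coefficients without any loss in the order.

Several ideas are borrowed. The expansion in Wick powers of the stochastic convolution is that of Da Prato \& Debussche~\cite{DPD}. It underlies the Galerkin analysis of Ma \& Zhu~\cite{MZ} in two dimensions, and Gerencs\'er \& Singh~\cite{GS} showed that treating the one-dimensional equation as if it were singular improves rates. Finite counterterms were used by Bettencourt et al.~\cite{BHL} to improve equilibrium statistics of one-dimensional lattice simulations. Time averages of the noise appear, e.g., in Gr\"une \& Kloeden~\cite{GK}. The pointwise truncation is that of Mao~\cite{Mao}, and we follow Beyn et al.~\cite{BIK} in checking consistency only along the exact solution. Lower bounds based on terms quadratic in the unobserved noise go back to Clark \& Cameron~\cite{CC} and to~\cite{DG}.

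Our results concern the SPDE~\eqref{eq:spde} and not the abstract framework of~\cite{BJ}. Unlike~\cite{DGK,AGK}, we do not treat nonpolynomial $f$. We count samples of the noise and regard the inner products in~\eqref{eq:recursion} as exact. The lower bounds concern functionals that are chosen in advance.

Section~\ref{sec:apriori} collects bounds for the exact solution. Section~\ref{sec:pathwise} contains the pathwise part of the error analysis, and Section~\ref{sec:strong} the probabilistic part. Section~\ref{sec:lower} proves the lower bound. These are combined in Section~\ref{sec:main}. In Section~\ref{sec:examples} we show that for $N=\infty$ the function $\sigma$ may be replaced by an explicit constant, and we specialize to the Ginzburg-Landau equation.

\subsection{Notation}

We write $H=L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and $C_0=\{w\in C([0,1]):w(0)=w(1)=0\}$. The supremum norm in all deterministic variables is $\|\cdot\|_\infty$. The $L^p(\Omega)$-norm of a real random variable is $\|\cdot\|_p$, and that of a random variable in a Banach space $U$ is $\|\cdot\|_{p;U}$. For a $C_0$-valued random variable $w$ we put
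\[
 [w]_p=\sup_{x\ne y}|x-y|^{-1/2}\,\|w(x)-w(y)\|_p .
\]
Throughout, $p\in[2,\infty)$ is arbitrary. We write $a\lesssim b$ if $a\le Cb$. Constants may depend on $T,\nu,f,\chi,p$ and on the numbers $[\xi]_q$, $q\ge2$, but never on $M$, $N$, or time variables. Negative powers of $N=\infty$ are zero.

\section{A priori bounds}\label{sec:apriori}

\subsection{Setting}\label{set:apriori}

Let $T,\nu>0$, and let $f(u)=\sum_{i=0}^na_iu^i$ with $n$ odd and $a_n<0$, so that $f'$ is bounded above. Let $A=\nu\partial_x^2$ on $H$ with Dirichlet boundary conditions, so that $Ae_k=-\lambda_ke_k$. Let $H_r=D((-A)^r)$, and recall that $H_{1/2}=W_0^{1,2}(0,1)\subseteq C^{1/2}([0,1])$. Let $\Pi_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$, let $\Pi_\infty=\Id$, and let $\Pi_N^\perp=\Id-\Pi_N$. For $g\in L^1(0,T;H)$ put
\[
 \I(g)_t=\int_0^te^{(t-s)A}g_s\,ds .
\]
Let $\beta_k$, $k\in\N$, be independent standard Brownian motions, and let
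\[
 o_k(t)=\int_0^te^{-\lambda_k(t-s)}\,d\beta_k(s),\qquad O_t=\sum_ko_k(t)e_k,\qquad v_t(x)=\E\big[O_t(x)^2\big].
\]
We take the continuous version of $O$. Let $\xi$ be a $C_0$-valued random variable, independent of the noise, with $[\xi]_p<\infty$ for all $p$. Let $X$ be the mild solution of~\eqref{eq:spde}, that is, the process with paths in $C([0,T];C_0)$ such that
\[
 X=Y+O,\qquad Y_t=e^{tA}\xi+\Upsilon_t,\qquad \Upsilon=\I(f(X)).
\]

We use the following standard facts. The function $e^{tA}w$ is the convolution of the odd $2$-periodic extension of $w$ with the Gaussian density of variance $2\nu t$. The operator $e^{tA}$ preserves positivity and is a contraction on $H$ and on $L^\infty$. Expanding in $(e_k)$ gives, for $r\ge0$ and $s,t>0$,
\begin{gather}
 \|(-A)^re^{tA}\|_{L(H)}\lesssim t^{-r},\qquad \|e^{tA}-e^{(t+s)A}\|_{L(H)}\le\min\{1,s/t\},\label{eq:S1}\\
 \|e^{tA}w\|\lesssim t^{-1/4}\|w\|_{L^1},\qquad \|e^{tA}\partial_xw\|\lesssim t^{-3/4}\|w\|_{L^1}.\label{eq:S2}
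\end{gather}
The last bound holds for all $w\in W^{1,2}(0,1)$, since $\langle\partial_xw,e_k\rangle=-\langle w,e_k'\rangle$. The operators
\begin{equation}\label{eq:S3}
\begin{split}
 &\I\colon L^\infty(0,T;H)\to C^{1/4}([0,T];H_{1/2}),\\
 &\I\colon L^2(0,T;H)\to W^{1,2}(0,T;H)\cap L^2(0,T;H_1)
\end{split}
\end{equation}
are bounded. For $s>0$ we have
\begin{equation}\label{eq:sums}
 \sum_k\min\{\lambda_k^{-1},s\}\lesssim s^{1/2},\qquad \sum_k\min\{\lambda_k^{-2},s^2\}\lesssim s^{3/2},\qquad \sum_k\frac{e_k(x)^2}{2\lambda_k}=\frac{x(1-x)}{2\nu}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cov}
 \E[o_k(s)o_k(t)]=\frac{e^{-\lambda_k|t-s|}-e^{-\lambda_k(t+s)}}{2\lambda_k},\qquad
 \E|o_k(t)-o_k(s)|^2\le\min\{\lambda_k^{-1},|t-s|\},
\end{equation}
and therefore
\begin{equation}\label{eq:Oreg}
 \|O_t(x)-O_s(y)\|_p\lesssim|t-s|^{1/4}+|x-y|^{1/2}.
\end{equation}
By Kolmogorov's criterion, $\varrho=1+\|\xi\|_{C^{1/8}}+\sup_t\|O_t\|_{C^{1/8}}$ has moments of all orders. The letter $K$ stands for a random variable of the form $C\varrho^q$, where the constants $C$ and $q$ may change from line to line. The inequality $\|K\vartheta\|_p\lesssim\|\vartheta\|_{2p}$ for random variables $\vartheta$ is used without comment.

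\subsection{A priori bounds based on the one-sided Lipschitz condition}

\begin{lemma}\label{lem:linear}
In the setting of Section~\ref{set:apriori}, let $c\ge0$, let $q\in C([0,T]\times[0,1])$ satisfy $q\le c$, and let $y_0\in C_0$ and $g\in L^2(0,T;H)$. Then the equation $y_t=e^{tA}y_0+\I(qy+g)_t$ has a unique solution in $C([0,T];H)$, and
\[
 \|y_t\|_{L^r}\le e^{cT}\Big(\|y_0\|_{L^r}+\int_0^t\|g_s\|_{L^r}\,ds\Big),\qquad r\in\{2,\infty\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Picard iteration gives a unique solution, which is bounded in $L^r$ when the right-hand side is finite. With $\kappa=\|q\|_\infty$ it satisfies
\[
 e^{\kappa t}y_t=e^{tA}y_0+\int_0^te^{(t-s)A}e^{\kappa s}\big[(q_s+\kappa)y_s+g_s\big]\,ds .
\]
Since $0\le q+\kappa\le c+\kappa$, Gronwall's lemma gives
\[
 e^{\kappa t}\|y_t\|_{L^r}\le e^{(c+\kappa)t}\|y_0\|_{L^r}+\int_0^te^{(c+\kappa)(t-s)}e^{\kappa s}\|g_s\|_{L^r}\,ds.\qedhere
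\]
\end{proof}

For $o\in C([0,T];C_0)$ consider the equation $x_t=e^{tA}\xi+\I(f(x))_t+o_t$. It has a unique local solution. Lemma~\ref{lem:linear} applies to $y=x-o$, with $q=\int_0^1f'(o+\theta y)\,d\theta$ and $g=f(o)$. Hence the solution $x=\mathcal S(o)$ is global, $X=\mathcal S(O)$, and
\begin{equation}\label{eq:Sbound}
 \|\mathcal S(o)\|_\infty\lesssim1+\|\xi\|_\infty+\|o\|_\infty^n .
\end{equation}

\subsection{Regularity of the exact solution}

\begin{lemma}\label{lem:heat}
In the setting of Section~\ref{set:apriori}, let $w$ be a $C_0$-valued random variable, and let $s>0$, $N\in\N$, and $r\in\{1/2,1\}$. Then
\begin{gather*}
 [e^{sA}w]_p\lesssim[w]_p,\qquad \|e^{sA}w-w\|_{p;H}\lesssim s^{1/4}[w]_p,\\
 \|\Pi_N^\perp w\|_{p;H}\lesssim N^{-1/2}[w]_p,\qquad \|e^{sA}w\|_{p;H_r}\lesssim s^{1/4-r}[w]_p,
\end{gather*}
and pathwise $\|e^{sA}w\|_{C^{1/8}}+\|\Pi_Nw\|_\infty\lesssim\|w\|_{C^{1/8}}$.
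\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Since $w$ vanishes at the boundary, its odd periodic extension has at most twice the H\"older seminorms of $w$. The convolution formula and Minkowski's inequality give the first two bounds and the bound in $C^{1/8}$. The third bound follows from the second, because $\|\Pi_N^\perp w\|\le2\|w-e^{A/\lambda_N}w\|$. The fourth follows from the second, \eqref{eq:S1}, and the identity
\[
 e^{sA}w=\sum_{i\ge0}e^{2^isA}\big(w-e^{2^isA}w\big).
\]
Finally, $(\Pi_Nw-w)(x)=\int_{-1}^1D_N(y)(w(x-y)-w(x))\,dy$, where the Dirichlet kernel satisfies $|D_N(y)|\lesssim1/|y|$.
\end{proof}

\begin{lemma}\label{lem:reg}
In the setting of Section~\ref{set:apriori}, the following bounds hold for $s,t\in[0,T]$ and $N\in\N\cup\{\infty\}$.
\begin{enumerate}[(i)]
\item $\|\Pi_NO_t\|_\infty+\|\Pi_NY_t\|_\infty+\|\Upsilon\|_{C^{1/4}([0,T];H_{1/2})}\le K$.
\item $\|X_t-X_s\|_{p;H}\lesssim|t-s|^{1/4}$, $\|(e^{sA}-\Id)f(X_t)\|_{p;H}\lesssim s^{1/4}$, and
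\[
 \|\Pi_N^\perp X_t\|_{p;H}+\|\Pi_N^\perp f(X_t)\|_{p;H}\lesssim N^{-1/2}.
\]
\item $\|\Pi_N^\perp\Upsilon_t\|_{p;H_r}\lesssim N^{2r-5/2}$ for $r\in\{0,1/2\}$, and $\int_0^T\|\Pi_N^\perp Y_t\|_{p;H}\,dt\lesssim N^{-5/2}$.
\item For $U\in\{Y,v\}$ and almost every $t$,
\[
 \|U_t\|_{p;H_{1/2}}\lesssim t^{-1/4},\qquad \|U_t\|_{p;H_1}+\|\partial_tU_t\|_{p;H}\lesssim t^{-3/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
By~\eqref{eq:Sbound} we have $\|f(X)\|_\infty\le K$. Thus~\eqref{eq:S3} and Lemma~\ref{lem:heat} give~(i).

Item~(i), \eqref{eq:Oreg}, and Lemma~\ref{lem:heat} give the first bound in~(ii) and $[X_t]_p\lesssim1$. Hence also $[f(X_t)-f(0)]_p\lesssim1$. We apply Lemma~\ref{lem:heat} to $X_t$ and to $f(X_t)-f(0)$. The constant function $f(0)$ satisfies the two required bounds because $|\langle1,e_k\rangle|\lesssim1/k$. This proves~(ii).

For $N<\infty$ we obtain from~(ii) and Lemma~\ref{lem:heat} that
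\[
 \|\Pi_N^\perp\Upsilon_t\|_{p;H_r}\lesssim N^{-1/2}\int_0^ts^{-r}e^{-\lambda_Ns/2}\,ds,\qquad
 \|\Pi_N^\perp e^{tA}\xi\|_{p;H}\lesssim N^{-1/2}e^{-\lambda_Nt}.
\]
This proves~(iii).

By~(ii), the integral in
\[
 A\Upsilon_t=(e^{tA}-\Id)f(X_t)+\int_0^tAe^{(t-s)A}\big(f(X_s)-f(X_t)\big)\,ds
\]
converges absolutely in $L^p(\Omega;H)$, and $\|\Upsilon_t\|_{p;H_1}\lesssim1$. Together with Lemma~\ref{lem:heat} and $\partial_tY=AY+f(X)$, this gives~(iv) for $Y$. Finally,
\[
 v_t(x)=\frac{x(1-x)}{2\nu}-\sum_k\frac{e^{-2\lambda_kt}}{2\lambda_k}\big(1-\cos(2k\pi x)\big).
\]
Therefore $\|\partial_xv_t\|\lesssim1$, $\|\partial_x^2v_t\|\lesssim t^{-1/4}$, and $\|\partial_tv_t\|\lesssim t^{-1/2}$.
\end{proof}

\section{Pathwise error estimates}\label{sec:pathwise}

\subsection{Setting}\label{set:pathwise}

In addition to Section~\ref{set:apriori}, let $M\in\N$, $N\in\N\cup\{\infty\}$, and $\chi\in(0,\frac1{2n}]$. Put
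\[
 h=T/M,\quad t_m=mh,\quad I_m=[t_m,t_{m+1}),\quad \Pi=\Pi_N,\quad B=\frac1h\int_0^he^{sA}\,ds .
\]
For $s\in I_m$ let $\lfloor s\rfloor=t_m$, and for a function $U$ of time let $\bar U_s=h^{-1}\int_{I_m}U_r\,dr$. Let $V=\Pi\bar O$. Let $\sigma,\tilde f,F$ be given by~\eqref{eq:sigma}--\eqref{eq:F}; we suppress their argument $x$. The approximation $\X$ is defined step by step through
\begin{equation}\label{eq:scheme}
 \X_t=e^{tA}\xi+\Pi\,\I(F(Z))_t+O_t,\qquad Z_s=B\Pi\big(\X_{\lfloor s\rfloor}-O_{\lfloor s\rfloor}\big)+V_s .
\end{equation}
The stochastic Fubini theorem gives $\bar o_k(t_m)-b_ko_k(t_m)=(\eta_{m,k}-\zeta_{m,k})/(\lambda_kh)$. Hence~\eqref{eq:scheme} agrees with~\eqref{eq:recursion} at the grid points.

Inserting the exact solution into the scheme leads to
\begin{equation}\label{eq:defect}
 \tilde Z_s=B\Pi Y_{\lfloor s\rfloor}+V_s,\qquad R=\Pi\,\I\big(f(X)-F(\tilde Z)\big).
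\end{equation}
We call $R$ the defect. Lemma~\ref{lem:reg}(i) and~\eqref{eq:S3} show that
\begin{equation}\label{eq:Rcrude}
 \|V\|_\infty+\|\tilde Z\|_\infty+\|R\|_\infty+\|R\|_{C^{1/4}([0,T];H_{1/2})}\le K .
\end{equation}
The coefficient of $e_k^2$ in the sum in~\eqref{eq:sigma} equals
\begin{equation}\label{eq:mu}
 \mu_k=\frac1{2\lambda_kh^2}\int_0^h\!\!\int_0^he^{-\lambda_k|s-r|}\,ds\,dr .
\end{equation}
Since $0\le(2\lambda_k)^{-1}-\mu_k\le\min\{\lambda_k^{-1},h\}$, it follows from~\eqref{eq:sums} that
\begin{equation}\label{eq:sigmasize}
 0\le\sigma\lesssim h^{1/2}+N^{-1}.
\end{equation}

\subsection{Stability of the numerical approximation}

\begin{proposition}\label{prop:stab}
In the setting of Section~\ref{set:pathwise} we have $X-\X=\Pi^\perp\Upsilon+R+u$, where $u$ takes values in $\Pi H$ and
\[
 \sup_{t\in[0,T]}\|u_t\|\le Kh\sum_{m=0}^{M-1}\|R_{t_m}\| .
\]
\end{proposition}

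\begin{proof}[Proof of Proposition~\ref{prop:stab}]
The polynomial $f'+\frac12\sigma f'''+\frac18\sigma^2f^{(5)}$ has even degree $n-1$, leading coefficient $na_n<0$, and uniformly bounded coefficients. It is therefore uniformly bounded above, and its modulus on $[-M^\chi,M^\chi]$ is at most $Ch^{-1/2}$. On the same interval, $h|(ff')'|\lesssim hM^{(2n-2)\chi}\le T$. Consequently, for all real $a\ne b$,
\begin{equation}\label{eq:quot}
 -Ch^{-1/2}\le\frac{F(a)-F(b)}{a-b}\le C,\qquad |F(a)-F(b)|\lesssim(1+|a|+|b|)^{2n}|a-b| .
\end{equation}

The asserted decomposition holds with $u=\Pi\,\I(F(\tilde Z)-F(Z))$. It implies $Z_{t_m}=\tilde Z_{t_m}-BR_{t_m}-Bu_{t_m}$. Hence
\[
 F(\tilde Z_{t_m})-F(Z_{t_m})=r_m+q_mBu_{t_m},\qquad r_m=F(\tilde Z_{t_m})-F(\tilde Z_{t_m}-BR_{t_m}),
\]
where $q_m$ is a function of $x$ with values in $[-Ch^{-1/2},C]$. By~\eqref{eq:Rcrude} and~\eqref{eq:quot} we have $\|r_m\|\le K\|R_{t_m}\|$. Moreover,
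\[
 u_{t_{m+1}}=\Pi\big(e^{hA}+hBq_mB\big)u_{t_m}+h\Pi Br_m .
\]
The operator $e^{hA}+hBq_mB$ is self-adjoint. Since $0\le e^{hA}\le\Id$ and $0\le B\le\Id$, its numerical range lies in $[-Ch^{1/2},1+Ch]$. As $Ch^{1/2}\le1+C^2h$, its norm is at most $1+C'h$. Iterating from $u_0=0$ proves the bound at the grid points. For $t\in I_m$ we use $\|u_t\|\le(1+Ch^{1/2})\|u_{t_m}\|+h\|r_m\|$.
\end{proof}

\subsection{A product estimate for the heat convolution}

\begin{lemma}\label{lem:product}
In the setting of Section~\ref{set:apriori}, let $G$ and $\Xi$ be bounded measurable functions on $[0,T]\times[0,1]$. Suppose that $G\in W^{1,2}(\varepsilon,T;H)\cap L^2(\varepsilon,T;W^{2,2}(0,1))$ for all $\varepsilon\in(0,T)$, and let $\Psi=\I(\Xi)$. Then, for all $t\in(0,T]$,
\begin{align*}
 \|\I(G\Xi)_t\|\lesssim\|G\|_\infty\|\Psi_t\|
 &+\int_0^t(t-s)^{-1/4}\big(\|\partial_sG_s\|+\|\partial_x^2G_s\|\big)\|\Psi_s\|\,ds\\
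 &+\int_0^t(t-s)^{-3/4}\|\partial_xG_s\|\,\|\Psi_s\|\,ds .
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
The function $\Psi$ lies in both target spaces in~\eqref{eq:S3}. In particular, it is bounded and vanishes at the boundary. Hence $G\Psi\in W^{1,2}(\varepsilon,T;H)\cap L^2(\varepsilon,T;H_1)$, and the product rule gives
\[
 G\Xi=(\partial_t-A)(G\Psi)-(\partial_tG+\nu\partial_x^2G)\Psi+2\nu\,\partial_x(\Psi\,\partial_xG).
\]
Apply $e^{(t-s)A}$ and integrate over $s\in(\varepsilon,t)$. The first term on the right contributes $G_t\Psi_t-e^{(t-\varepsilon)A}(G_\varepsilon\Psi_\varepsilon)$, which tends to $G_t\Psi_t$ as $\varepsilon\to0$. The other two terms are bounded by~\eqref{eq:S2} and the Cauchy-Schwarz inequality.
\end{proof}

\section{Strong error estimates}\label{sec:strong}

\subsection{Setting}\label{set:strong}

In addition to Section~\ref{set:pathwise}, let $\delta=h^{5/4}+N^{-5/2}$. For $a\in\R$ let $\Ht_a=\exp(\frac a2\partial^2)$, acting on polynomials of one variable, and let $P_j(y,a)=(\Ht_af)^{(j)}(y)/j!$. The Wick powers of a centered Gaussian variable $\alpha$ with variance $b$ are $\wick{\alpha^j}=(\Ht_{-b}z^j)|_{z=\alpha}$. Applying $\Ht_{-b}$ in the variable $z$ to Taylor's formula $(\Ht_af)(y+z)=\sum_jP_j(y,a)z^j$ gives
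\begin{equation}\label{eq:wick}
 (\Ht_{a-b}f)(y+\alpha)=\sum_{j=0}^nP_j(y,a)\,\wick{\alpha^j}\qquad\text{for all }y,a\in\R .
\end{equation}
We need two facts about Wick powers (see Janson~\cite[Chapters~3 and~5]{Janson}). For jointly Gaussian centered $\alpha,\alpha'$ we have
\begin{equation}\label{eq:wickcov}
 \E\big[\wick{\alpha^j}\;\wick{(\alpha')^j}\big]=j!\,\big(\E[\alpha\alpha']\big)^j .
\end{equation}
Every element $\vartheta$ of the $j$-th Wiener chaos satisfies $\|\vartheta\|_p\le(p-1)^{j/2}\|\vartheta\|_2$.

\subsection{Analysis of the error in the Wick powers}

\begin{lemma}\label{lem:mode}
In the setting of Section~\ref{set:strong}, let $k\in\N$ and let $\Gamma\in L^2(0,T;H)$ be deterministic. Then
\begin{align*}
 \E\Big\|\int_0^T\Gamma_s\,o_k(s)\,ds\Big\|^2&\le\lambda_k^{-2}\int_0^T\|\Gamma_s\|^2\,ds,\\
 \E\Big\|\int_0^T\Gamma_s\,\big(o_k(s)-\bar o_k(s)\big)\,ds\Big\|^2&\le\min\{\lambda_k^{-2},4h^2\}\int_0^T\|\Gamma_s-\bar\Gamma_s\|^2\,ds .
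\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mode}]
Let $(\mathcal T\Gamma)_r=\int_r^Te^{-\lambda_k(s-r)}\Gamma_s\,ds$. By the stochastic Fubini theorem and It\^o's isometry, the first expectation equals $\|\mathcal T\Gamma\|_{L^2(0,T;H)}^2$. By Young's convolution inequality, $\mathcal T$ has norm at most $\lambda_k^{-1}$. This proves the first bound.

The second integral equals $\int_0^T(\Gamma_s-\bar\Gamma_s)o_k(s)\,ds$, which gives the factor $\lambda_k^{-2}$. The primitive $\Phi_r=\int_0^r(\Gamma_s-\bar\Gamma_s)\,ds$ vanishes at all grid points. Hence $\|\Phi\|_{L^2(0,T;H)}\le h\|\Gamma-\bar\Gamma\|_{L^2(0,T;H)}$, and integration by parts gives $\mathcal T(\Gamma-\bar\Gamma)=-\Phi+\lambda_k\mathcal T\Phi$. This gives the factor $4h^2$.
\end{proof}

\begin{proposition}\label{prop:wick}
In the setting of Section~\ref{set:strong}, let $j\in\{1,\dots,n\}$ and $\Xi^j_s(x)=\wick{O_s(x)^j}-\wick{V_s(x)^j}$. Then $\sup_{t\in[0,T]}\|\I(\Xi^j)_t\|_{p;H}\lesssim\delta$.
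\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:wick}]
Each variable $\I(\Xi^j)_t(x)$ lies in the $j$-th chaos. By Minkowski's inequality it therefore suffices to treat $p=2$.

\emph{Step 1: Decoupling.} Let $(O^{(i)},V^{(i)})$, $i\le j$, be independent copies of $(O,V)$. By~\eqref{eq:wickcov}, the covariance function of $\Xi^j$ is $j!$ times that of
\[
 \prod_{i=1}^jO^{(i)}-\prod_{i=1}^jV^{(i)}=\sum_{i=1}^j\Big(\prod_{l<i}O^{(l)}\prod_{l>i}V^{(l)}\Big)\big(O^{(i)}-V^{(i)}\big).
\]
It is thus enough to show that $\E\|\I(U(O-V))_t\|^2\lesssim\delta^2$ whenever $U$ is independent of $O$ and is a product of $j-1$ independent factors, each a copy of $O$ or of $V$. Any product of such factors has uniformly bounded pointwise second moments.

Put $\Gamma^k_s=e^{(t-s)A}(U_se_k)$ for $s\le t$ and $\Gamma^k_s=0$ for $s>t$. We have
\[
 O-V=\sum_{k\le N}(o_k-\bar o_k)e_k+\sum_{k>N}o_ke_k ,
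\]
and the summands are independent and centered. Conditioning on $U$ and applying Lemma~\ref{lem:mode} gives
\begin{align*}
 \E\|\I(U(O-V))_t\|^2\le{}&\sum_{k\le N}\min\{\lambda_k^{-2},4h^2\}\,\E\int_0^T\|\Gamma^k_s-\bar\Gamma^k_s\|^2\,ds\\
 &+\sum_{k>N}\lambda_k^{-2}\,\E\int_0^T\|\Gamma^k_s\|^2\,ds .
\end{align*}
We claim that, uniformly in $k$,
\begin{equation}\label{eq:claims}
 \E\int_0^T\|\Gamma^k_s-\bar\Gamma^k_s\|^2\,ds\lesssim h,\qquad \E\int_0^T\|\Gamma^k_s\|^2\,ds\lesssim k^{-2}.
\end{equation}
By~\eqref{eq:sums}, these two bounds give the required estimate $h^{5/2}+N^{-5}$.

\emph{Step 2: The first bound in~\eqref{eq:claims}.} The cell average is the best piecewise constant approximation in $L^2(0,T;H)$. We may therefore replace $\bar\Gamma^k_s$ by $\Gamma^k_{\lfloor s\rfloor}$. The times $s$ with $\lfloor s\rfloor\le t<s$ contribute at most $Ch$. For $s\le t$,
\[
 \Gamma^k_s-\Gamma^k_{\lfloor s\rfloor}=\big(e^{(t-s)A}-e^{(t-\lfloor s\rfloor)A}\big)(U_{\lfloor s\rfloor}e_k)+e^{(t-s)A}\big((U_s-U_{\lfloor s\rfloor})e_k\big).
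\]
By~\eqref{eq:S1}, the first term contributes at most $C\int_0^\infty\min\{1,h^2/r^2\}\,dr=2Ch$.

Since $V$ is constant on cells, $U_s-U_{\lfloor s\rfloor}$ is a sum of at most $j-1$ terms $U'(O'_s-O'_{\lfloor s\rfloor})$. Here $O'$ is a copy of $O$, and $U'$ is the product of the other factors, each taken at time $s$ or $\lfloor s\rfloor$. In particular, $U'$ is independent of $O'$. By~\eqref{eq:cov}, the covariance operator of $O'_s-O'_{\lfloor s\rfloor}$ is at most $h\,\Id$. Hence
\begin{align*}
 \E\big\|e^{(t-s)A}\big(U'(O'_s-O'_{\lfloor s\rfloor})e_k\big)\big\|^2
 &=\sum_le^{-2\lambda_l(t-s)}\,\E\big\langle O'_s-O'_{\lfloor s\rfloor},U'e_ke_l\big\rangle^2\\
 &\lesssim h\sum_le^{-2\lambda_l(t-s)} .
\end{align*}
The integral of the last expression over $s\in(0,t)$ is at most $h\sum_l(2\lambda_l)^{-1}\lesssim h$.

\emph{Step 3: The second bound in~\eqref{eq:claims}.} Let $\omega(m)=(1+|m|)^{-2}$ for $m\in\mathbb Z$. Then $\sum_{l\in\mathbb Z}\omega(l)\omega(m-l)\lesssim\omega(m)$. We show by induction on the number of factors that
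\[
 \E\Big|\int_0^1U_s(x)\,e^{\mathrm im\pi x}\,dx\Big|^2\lesssim\omega(m),\qquad m\in\mathbb Z .
\]
This is clear for $U=1$. At a fixed time, a further factor has the form $\sum_l\alpha_le_l$, where the $\alpha_l$ are centered, have variance at most $(2\lambda_l)^{-1}$, and are independent of each other and of $U$. Multiplying by it leads to the bound $C\sum_{l\ge1}\omega(l)(\omega(m+l)+\omega(m-l))\lesssim\omega(m)$, which completes the induction.

Since $e_k(x)e_l(x)=\cos((k-l)\pi x)-\cos((k+l)\pi x)$, we conclude that
\begin{align*}
 \E\int_0^T\|\Gamma^k_s\|^2\,ds&=\sum_l\int_0^te^{-2\lambda_l(t-s)}\,\E\langle U_s,e_ke_l\rangle^2\,ds\\
 &\lesssim\sum_l\omega(l)\big(\omega(k-l)+\omega(k+l)\big)\lesssim k^{-2}.\qedhere
\end{align*}
\end{proof}

\subsection{Analysis of the error in the variance correction}

\begin{lemma}\label{lem:variance}
In the setting of Section~\ref{set:strong}, let $\hat\sigma_s(x)=\bar v_s(x)-\E[V_s(x)^2]$. Then $\int_0^T\|\sigma-\hat\sigma_s\|_\infty\,ds\lesssim h^{3/2}+N^{-3}$.
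\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let $\alpha_k(s)=e^{-\lambda_ks}$. By~\eqref{eq:cov} and~\eqref{eq:mu} we have $\E[o_k^2]=(1-\alpha_k^2)/(2\lambda_k)$ and $\E[\bar o_k^2]=\mu_k-\bar\alpha_k^2/(2\lambda_k)$. Therefore
\[
 \sigma-\hat\sigma=\sum_{k\le N}\frac{\overline{\alpha_k^2}-\bar\alpha_k^2}{2\lambda_k}\,e_k^2+\sum_{k>N}\frac{\overline{\alpha_k^2}}{2\lambda_k}\,e_k^2 ,
\]
and all terms are nonnegative. We have $\int_0^T\overline{\alpha_k^2}\,ds\le\lambda_k^{-1}$. Poincar\'e's inequality on each cell gives
\[
 \int_0^T\big(\overline{\alpha_k^2}-\bar\alpha_k^2\big)\,ds=\int_0^T(\alpha_k-\bar\alpha_k)^2\,ds\le h^2\int_0^T(\alpha_k')^2\,ds\le h^2\lambda_k .
\]
The integral in the lemma is thus at most $\sum_k\min\{\lambda_k^{-2},h^2\}+\sum_{k>N}\lambda_k^{-2}$, and~\eqref{eq:sums} applies.
\end{proof}

\subsection{Analysis of the defect}

\begin{proposition}\label{prop:defect}
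In the setting of Section~\ref{set:strong} we have $\sup_{t\in[0,T]}\|R_t\|_{p;H}\lesssim\delta$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
Let $\bY=(Y,v)$. By~\eqref{eq:wick},
\[
 f(X)=\sum_{j=0}^nP_j(\bY)\,\wick{O^j},\qquad (\Ht_{\hat\sigma}f)(\bar Y+V)=\sum_{j=0}^nP_j(\bar\bY)\,\wick{V^j}.
\]
Hence $f(X)-F(\tilde Z)=D^1+\dots+D^5$, where
\begin{align*}
 D^1&=\sum_{j=1}^nP_j(\bY)\,\Xi^j,&
 D^2&=\sum_{j=0}^n\big(P_j(\bY)-P_j(\bar\bY)\big)\wick{V^j},\\
 D^3&=(\Ht_{\hat\sigma}f)(\bar Y+V)-(\Ht_\sigma f)(\Pi\bar X),&
 D^4&=(\Ht_\sigma f)(\Pi\bar X)-\tilde f(\tilde Z),\\
 D^5&=\tilde f(\tilde Z)-F(\tilde Z).
\end{align*}
All arguments of the polynomials in these expressions are bounded by $K$. We show that $\|\I(D^i)_t\|_{p;H}\lesssim\delta$ for each $i$. We use repeatedly that $\int_0^t(t-s)^{-r}s^{r-1}\,ds$ is finite and independent of $t$ for $r\in(0,1)$.

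\emph{The term $D^1$.} For $w\in H_1$, integration by parts gives $\int(w')^4=-3\int w(w')^2w''$, and hence $\|(w')^2\|\le3\|w\|_\infty\|w''\|$. By the chain rule, $G=P_j(\bY)$ therefore satisfies
\[
 \|\partial_sG_s\|\le K\|\partial_s\bY_s\|,\qquad \|\partial_xG_s\|\le K\|\bY_s\|_{H_{1/2}},\qquad \|\partial_x^2G_s\|\le K\|\bY_s\|_{H_1}.
\]
In view of~\eqref{eq:S3}, Lemma~\ref{lem:product} applies pathwise to $G$ and $\Xi^j$. H\"older's inequality, Lemma~\ref{lem:reg}(iv), and Proposition~\ref{prop:wick} then give
\[
 \|\I(D^1)_t\|_{p;H}\lesssim\delta+\delta\int_0^t\big[(t-s)^{-1/4}s^{-3/4}+(t-s)^{-3/4}s^{-1/4}\big]\,ds\lesssim\delta .
\]

\emph{The term $D^2$.} For $s\in I_m$, Lemma~\ref{lem:reg}(iv) gives
\begin{equation}\label{eq:osc}
 \|\bY_s-\bar\bY_s\|_{p;H}\lesssim\int_{I_m}r^{-3/4}\,dr\lesssim\min\{hs^{-3/4},h^{1/4}\}.
\end{equation}
By Taylor's formula, $D^2=D'+D''$ with
\[
 D'=\sum_{j=0}^n\wick{V^j}\;\nabla P_j(\bar\bY)\cdot(\bY-\bar\bY),\qquad |D''|\le K|\bY-\bar\bY|^2 .
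\]
From~\eqref{eq:osc} we get $\|D''_s\|_{p;L^1}\lesssim h^{5/4}s^{-3/4}$. Thus~\eqref{eq:S2} yields $\|\I(D'')_t\|_{p;H}\lesssim h^{5/4}$. The integral of $D'$ over each cell vanishes, so that
\[
 \I(D')_t=\int_0^{\lfloor t\rfloor}\big(e^{(t-s)A}-e^{(t-\lfloor s\rfloor)A}\big)D'_s\,ds+\int_{\lfloor t\rfloor}^te^{(t-s)A}D'_s\,ds .
\]
In both integrals the operator has norm at most $h^{1/4}(t-s)^{-1/4}$. Since $\|D'_s\|_{p;H}\lesssim hs^{-3/4}$, we obtain $\|\I(D')_t\|_{p;H}\lesssim h^{5/4}$.

\emph{The term $D^3$.} Since $\Pi\bar X=\Pi\bar Y+V$, we have
\begin{equation}\label{eq:D3}
 |D^3|\le K\big(|\hat\sigma-\sigma|+|\Pi^\perp\bar Y|\big).
\end{equation}
Lemma~\ref{lem:variance} and Lemma~\ref{lem:reg}(iii) give $\int_0^T\|D^3_s\|_{p;H}\,ds\lesssim\delta$.

\emph{The term $D^4$.} On the cell $I_m$ the difference $\Delta=\Pi\bar X-\tilde Z$ equals
\[
 \Delta=\frac1h\int_{I_m}\int_{t_m}^s\Pi e^{(s-r)A}f(X_r)\,dr\,ds .
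\]
Hence $\|\Delta\|\le Kh$ and $\|\Delta\|_\infty\lesssim\|\Delta\|_{H_{1/2}}\le Kh^{1/2}$. Expanding $(\Ht_\sigma f)(\tilde Z+\Delta)$ in $\sigma$ and $\Delta$ and comparing with~\eqref{eq:ftilde} gives
\begin{equation}\label{eq:D4}
 |D^4|\le K\big(|\Delta-\tfrac h2f(\tilde Z)|+\Delta^2+\sigma|\Delta|+\sigma^3\big).
\end{equation}
By~\eqref{eq:sigmasize}, the last three terms have $H$-norm at most $K(h^{3/2}+hN^{-1}+N^{-3})$. For the first term, note that for $r\le s$ in $I_m$,
\begin{align*}
 \Pi e^{(s-r)A}f(X_r)-f(\tilde Z_r)&=\Pi\big(e^{(s-r)A}-\Id\big)f(X_r)-\Pi^\perp f(X_r)+f(X_r)-f(\tilde Z_r),\\
 X_r-\tilde Z_r&=\Pi^\perp X_r+\Pi(X_r-\bar X_r)+\Delta .
\end{align*}
By Lemma~\ref{lem:reg}(ii), both expressions have $L^p(\Omega;H)$-norm at most $C(h^{1/4}+N^{-1/2})$. Since $h^{-1}\int_{I_m}\int_{t_m}^sdr\,ds=h/2$, it follows that
\[
 \|\Delta-\tfrac h2f(\tilde Z)\|_{p;H}\lesssim h^{5/4}+hN^{-1/2}.
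\]
Young's inequality with exponents $5/4$ and $5$ gives $hN^{-1/2}\le\delta$. Therefore~\eqref{eq:D4} yields $\sup_s\|D^4_s\|_{p;H}\lesssim\delta$.

\emph{The term $D^5$.} This term is bounded by $K$, and it vanishes unless $\|\tilde Z\|_\infty>M^\chi$. Hence $|D^5|\le K(M^{-\chi}\|\tilde Z\|_\infty)^{2/\chi}\le KM^{-2}$.
\end{proof}

\section{Lower error bounds}\label{sec:lower}

\subsection{Setting}\label{set:lower}

In addition to Section~\ref{set:apriori}, suppose that $n\ge3$ and that $\xi$ is deterministic, and fix $\varphi\in C_0\setminus\{0\}$. Constants in this section may also depend on $\xi$ and $\varphi$. Let $\hh=L^2(0,T;H)$, and for $u\in\hh$ let $W(u)=\sum_k\int_0^T\langle u_s,e_k\rangle\,d\beta_k(s)$.

For $J\in\N$ we call a set $\mathcal V\subseteq\hh$ \emph{$J$-admissible} if it is contained in the union of
\begin{enumerate}[(a)]
\item the set $\{\psi\otimes e_k:\psi\in L^2(0,T),\ k\le J\}$,
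\item a set $\{\psi_{k,i}\otimes e_k:k\in\N,\ i\le J^2\}$ with arbitrary $\psi_{k,i}\in L^2(0,T)$, and
\item an arbitrary set of $J^3$ elements of $\hh$.
\end{enumerate}
A method based on $(W(u))_{u\in\mathcal V}$ may thus use the whole paths of $J$ modes, $J^2$ functionals of every mode, and $J^3$ further functionals.

\subsection{The second derivative of the solution map}

Let $\Phi$ be the pathwise solution of the backward equation
\[
 \Phi_t=e^{(T-t)A}\varphi+\int_t^Te^{(s-t)A}\big(f'(X_s)\Phi_s\big)\,ds,
\]
and let $w=\Phi f''(X)$. The function $w$ is continuous on $[0,T]\times[0,1]$. Lemma~\ref{lem:linear}, with time reversed, shows that $\|w\|_\infty\le K$.

\begin{lemma}\label{lem:hessian}
In the setting of Section~\ref{set:lower} there is a random operator $\mathcal J$ on $\hh$ with Hilbert-Schmidt norm at most $K$ and with the following property. If $u,u_0\in\hh$ are orthogonal and $z=\I(u)$, then
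\[
 \E\Big[e^{W(u_0)}\langle X_T,\varphi\rangle\big(W(u)^2-\|u\|_\hh^2\big)\Big]
 =\E\Big[e^{W(u_0)}\int_0^T\!\!\int_0^1w\,(z+\mathcal Jz)^2\,dx\,dt\Big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hessian}]
Let $q=f'(X)$. For $z\in\hh$ let $\mathcal Jz$ be the solution $y$ of $y=\I(q(y+z))$. By Lemma~\ref{lem:linear}, $\mathcal J$ has operator norm at most $K$. The squared Hilbert-Schmidt norm of $\I$ on $\hh$ is at most $T\sum_k(2\lambda_k)^{-1}$. The identity $\mathcal J=\I q(\mathcal J+\Id)$ thus gives the asserted Hilbert-Schmidt bound.

The equation defining $\mathcal S$ is polynomial on the Banach space $C([0,T];C_0)$, and its linearization is invertible by Lemma~\ref{lem:linear}. By the implicit function theorem, $\mathcal S$ is smooth. By~\eqref{eq:S3} and interpolation, $z=\I(u)$ lies in $C([0,T];H_{1/2})\subseteq C([0,T];C_0)$. The derivatives $x',x''$ of $x=\mathcal S(O+\varepsilon z)$ with respect to $\varepsilon$ satisfy
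\[
 x'=z+\I\big(f'(x)x'\big),\qquad x''=\I\big(f'(x)x''+f''(x)(x')^2\big).
\]
By~\eqref{eq:Sbound} and Lemma~\ref{lem:linear}, they are bounded by a polynomial in $\|O\|_\infty$, uniformly in $|\varepsilon|\le1$.

At $\varepsilon=0$ we have $x'=z+\mathcal Jz$. With $g=f''(X)(x')^2$, the equation for $\Phi$ gives
\[
 \langle x''_T,\varphi\rangle=\big\langle qx''+g,\ \Phi-\I^*(q\Phi)\big\rangle_\hh
 =\langle qx''+g,\Phi\rangle_\hh-\langle x'',q\Phi\rangle_\hh=\langle g,\Phi\rangle_\hh .
\]
Since $u\perp u_0$, the Cameron-Martin formula reads
\[
 \E\Big[e^{W(u_0)}\langle\mathcal S(O+\varepsilon z)_T,\varphi\rangle\Big]
 =\E\Big[e^{W(u_0)}\langle X_T,\varphi\rangle\,e^{\varepsilon W(u)-\varepsilon^2\|u\|_\hh^2/2}\Big].
\]
Differentiating twice at $\varepsilon=0$ proves the identity.
\end{proof}

\begin{lemma}\label{lem:nondeg}
In the setting of Section~\ref{set:lower} there exist $\tau\in(0,T)$ and $u_0\in\hh$ such that the bounded function $\tilde w=\E[e^{W(u_0)}w]$ satisfies
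\[
 \gamma:=\frac1\tau\int_{T-\tau}^T\int_0^1\tilde w\,dx\,dt\ne0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
The polynomial $\theta\mapsto\langle f''(\theta\varphi),\varphi\rangle$ has leading coefficient $n(n-1)a_n\int_0^1\varphi^{n-1}\,dx\ne0$. Fix a point $\theta$ at which it does not vanish. The path $x_t=(1-t/T)\xi+(t/T)\theta\varphi$ equals $\mathcal S(o)$ for $o_t=x_t-e^{tA}\xi-\I(f(x))_t$, and $o_0=0$.

The support of a centered Gaussian measure on a separable Banach space is the closure of its Cameron-Martin space (Bogachev~\cite[Theorem~3.6.1]{Bog}). For the law of $O$, this space contains $\psi\otimes e_k$ for all $k$ and all $\psi\in C^1([0,T])$ with $\psi(0)=0$. The support therefore contains every path in $C([0,T];C_0)$ that starts at zero. Since $\mathcal S$ is continuous, it follows that $\int_0^1w_T\,dx=\langle f''(X_T),\varphi\rangle$ is nonzero with positive probability.

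As $w$ is continuous, there is a $\tau$ for which $\tau^{-1}\int_{T-\tau}^T\int_0^1w\,dx\,dt$ is not almost surely zero. This variable is a square integrable function of the noise. The exponentials $e^{W(u)}$, $u\in\hh$, span a dense subspace of the space of such functions (Nualart~\cite[Lemma~1.1.2]{Nua}), so one of them is not orthogonal to it.
\end{proof}

\subsection{A lower bound for arbitrary linear information}

\begin{proposition}\label{prop:lower}
In the setting of Section~\ref{set:lower} there exists $c>0$ such that for every $J\in\N$, every $J$-admissible set $\mathcal V$, and every real random variable $\vartheta$ that is measurable with respect to $(W(u))_{u\in\mathcal V}$,
\[
 \|\langle X_T,\varphi\rangle-\vartheta\|_2\ge c\,J^{-5/2}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $\vartheta\in L^2(\Omega)$. Take $\tau,u_0,\tilde w,\gamma$ from Lemma~\ref{lem:nondeg}. Let $\ell=\Lambda J$, where $\Lambda\in\N$ is fixed below. Let
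\[
 \psi_i(t)=\mathbf 1_{[T-\tau,T]}(t)\sqrt{2/\tau}\,\sin\big(i\pi(T-t)/\tau\big),
\]
and let $\mathcal Z$ be the span of the $\ell^3$ orthonormal functions $\psi_i\otimes e_k$ with $i\le\ell^2$ and $k\le\ell$. For $z\in\mathcal Z$ put $\mathcal Lz=\partial_tz-Az$. Then $\I(\mathcal Lz)=z$ and $\|\mathcal Lz\|_\hh\lesssim\ell^2\|z\|_\hh$.

Let $\mathcal Z'$ be the space of all $z\in\mathcal Z$ for which $\mathcal Lz$ is orthogonal to $\mathcal V\cup\{u_0\}$. Since $\mathcal L$ acts on each spatial mode separately, the codimension of $\mathcal Z'$ in $\mathcal Z$ is at most
\[
 J\ell^2+J^2\ell+J^3+1\le4\ell^3/\Lambda .
\]
Let $z_1,\dots,z_d$ be an orthonormal basis of $\mathcal Z'$, and put
\[
 u_j=\mathcal Lz_j,\qquad Q=\sum_{j=1}^d\big(W(u_j)^2-\|u_j\|_\hh^2\big).
\]
The Gram matrix of $u_1,\dots,u_d$ has operator norm at most $C\ell^4$. Hence
\[
 \E[Q^2]=2\sum_{i,j=1}^d\langle u_i,u_j\rangle_\hh^2\lesssim d\,\ell^8\le\ell^{11}.
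\]
The variable $Q$ is centered and independent of $(\vartheta,W(u_0))$, so $\E[e^{W(u_0)}\vartheta Q]=0$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{eq:CS}
 \big|\E\big[e^{W(u_0)}\langle X_T,\varphi\rangle Q\big]\big|\lesssim\ell^{11/2}\,\|\langle X_T,\varphi\rangle-\vartheta\|_2 .
\end{equation}

We now bound the left-hand side from below. Since $\sum_j\|\mathcal Jz_j\|_\hh^2\le K$ and $\sum_j\|\mathcal Jz_j\|_\hh\le K\sqrt d$, Lemma~\ref{lem:hessian} shows that
\[
 \E\big[e^{W(u_0)}\langle X_T,\varphi\rangle Q\big]=\sum_{j=1}^d\langle\tilde wz_j,z_j\rangle_\hh+O(\ell^{3/2}).
\]
The sum is the trace of the quadratic form $\langle\tilde wz,z\rangle_\hh$ on $\mathcal Z'$. It differs from the trace on $\mathcal Z$ by at most $4\|\tilde w\|_\infty\ell^3/\Lambda$. The trace on $\mathcal Z$ equals
\[
 \ell^3\int_0^T\!\!\int_0^1\tilde w_t(x)\Big(\ell^{-2}\sum_{i\le\ell^2}\psi_i(t)^2\Big)\Big(\ell^{-1}\sum_{k\le\ell}e_k(x)^2\Big)\,dx\,dt .
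\]
By the orthogonality of cosines, the two brackets converge in $L^2$, as $\ell\to\infty$, to $\tau^{-1}\mathbf 1_{[T-\tau,T]}$ and to $1$, respectively. This trace is therefore $(\gamma+o(1))\ell^3$.

None of these error bounds depends on $\mathcal V$, and $\ell\ge\Lambda$. We can thus fix $\Lambda$ so large that the left-hand side of~\eqref{eq:CS} is at least $|\gamma|\ell^3/2$ for all $J$ and $\mathcal V$. Then~\eqref{eq:CS} gives the assertion.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Setting}\label{set:main}

Let $X$ be the solution of~\eqref{eq:spde} under the hypotheses of Section~\ref{set:apriori}. Let $\chi\in(0,\frac1{2n}]$, and for $M\in\N$ and $N\in\N\cup\{\infty\}$ let $\X^{M,N}$ be the approximation~\eqref{eq:scheme}. For $w\in H_{1/2}$ put
\[
 |w|_N=\|w\|+N^{-1}\|w\|_{H_{1/2}} .
\]
This norm dominates the norm of $H$. For $N<\infty$ it also dominates the discrete $L^2$-norm on the grid $x_i=i/(N+1)$: the fundamental theorem of calculus on each grid interval gives
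\[
 \frac1{N+1}\sum_{i=1}^Nw(x_i)^2\le2\|w\|^2+\frac{2\|w'\|^2}{(N+1)^2}\lesssim|w|_N^2 .
\]

\subsection{Main result}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{set:main}, let $p\in[2,\infty)$ and $\varepsilon\in(0,1)$. There exist $c,C\in(0,\infty)$ such that the following statements hold for all $M\in\N$ and $N\in\N\cup\{\infty\}$.
\begin{enumerate}[(i)]
\item $\displaystyle\sup_{t\in[0,T]}\Big(\E\big[|X_t-\X^{M,N}_t|_N^p\big]\Big)^{1/p}\le C\big(M^{-5/4}+N^{-5/2}\big)$.
\item $\displaystyle\Big(\E\Big[\sup_{t\in[0,T]}|X_t-\X^{M,N}_t|_N^p\Big]\Big)^{1/p}\le C\big(M^{-5/4}+N^{-5/2}\big)^{1-\varepsilon}$.
\item Suppose that $n\ge3$ and that $\xi$ is deterministic. Let $\psi_{k,i}\in L^2(0,T)$, $k\le N$, $i\le2M$, be arbitrary, and let $\vartheta$ be any real measurable function of the variables $\int_0^T\psi_{k,i}\,d\beta_k$. Then
\[
 \|\langle X_T,e_1\rangle-\vartheta\|_2\ge c\big(M^{-5/4}+N^{-5/2}\big).
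\]
This applies to $\vartheta=\langle\X_T^{M,N},e_1\rangle$, so the bound in~(i) is sharp up to a constant factor.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\Pi H$ we have $|\cdot|_N\lesssim\|\cdot\|$. Write $X-\X^{M,N}=\Pi^\perp\Upsilon+R+u$ as in Proposition~\ref{prop:stab}. That proposition, Proposition~\ref{prop:defect}, and Lemma~\ref{lem:reg}(iii) give, for every $q\in[2,\infty)$,
\[
 \Big\|\sup_t|u_t|_N\Big\|_q\lesssim\delta,\qquad \sup_t\big\|\,|\Pi^\perp\Upsilon_t+R_t|_N\big\|_q\lesssim\delta .
\]
This proves~(i).

By Lemma~\ref{lem:reg}(i) and~\eqref{eq:Rcrude}, the process $\Pi^\perp\Upsilon+R$ is $1/4$-H\"older continuous with respect to $|\cdot|_N$, with constant $K$. Its supremum therefore exceeds its maximum over a grid of mesh $\delta^4$ by at most $K\delta$. This grid has $O(\delta^{-4})$ points, so the $L^q(\Omega)$-norm of the maximum is at most $C\delta^{1-4/q}$. Taking $q\ge\max\{p,4/\varepsilon\}$ proves~(ii).

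The set of the functions $\psi_{k,i}\otimes e_k$ in~(iii) is $J$-admissible for $J=\min\{N,\lceil\sqrt{2M}\,\rceil\}$. Proposition~\ref{prop:lower} with $\varphi=e_1$ gives the lower bound. The last assertion follows from~\eqref{eq:recursion}.
\end{proof}

For a square integrable random variable $U$ with values in $\R$ or in $H$, let $\mathrm{err}_L(U)$ be the infimum of the root mean square distance between $U$ and $g(W(u_1),\dots,W(u_L))$. The infimum is taken over all $u_1,\dots,u_L\in\hh$ and all Borel maps $g$.

\begin{corollary}\label{cor:complexity}
In the setting of Section~\ref{set:lower}, let $U=\langle X_T,\varphi\rangle$ or $U=X_T-O_T$. There exist $c,C\in(0,\infty)$ such that for all $L\in\N$,
\[
 cL^{-5/6}\le\mathrm{err}_L(U)\le CL^{-5/6}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
For the upper bound we may assume that $L\ge3$. Let $N$ be the largest integer with $2N^3+1\le L$, and let $M=N^2$. By~\eqref{eq:recursion} and~\eqref{eq:scheme}, $\X_T^{M,N}-O_T$ is a function of $2N^3$ functionals of the noise, and $\langle O_T,\varphi\rangle$ is one more functional. Theorem~\ref{thm:main}(i) gives the error bound $CN^{-5/2}\lesssim L^{-5/6}$.

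For the lower bound, add $\langle O_T,\varphi\rangle$ to the given $L$ functionals. An approximation of either choice of $U$ then yields one of $\langle X_T,\varphi\rangle$ whose error is larger by at most a constant factor. Proposition~\ref{prop:lower} applies with $J=\lceil(L+1)^{1/3}\rceil$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A temporal scheme with a constant variance correction}

\begin{corollary}\label{cor:constant}
In the setting of Section~\ref{set:main}, let $N=\infty$, and replace the function $\sigma$ in~\eqref{eq:ftilde} by the constant
\[
 \sigma_*=\frac4{15}\sqrt{\frac h{\pi\nu}} .
\]
Then Theorem~\ref{thm:main} remains valid for the resulting scheme.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
The proofs use $\sigma$ only through~\eqref{eq:sigmasize}, which also holds for $\sigma_*$, and through~\eqref{eq:D3}, whose right-hand side now contains the additional term $K|\sigma-\sigma_*|$. Since $e^{rA}$ preserves positivity, it suffices to find $\rho\in H$ with
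\begin{equation}\label{eq:rho}
 |\sigma-\sigma_*|\lesssim\rho,\qquad \|e^{rA}\rho\|\lesssim r^{-1/2}h^{5/4}\quad\text{for }r>0.
\end{equation}

Let $\mathcal G_r(x)=\sum_ke^{-\lambda_kr}e_k(x)^2$ and $d(x)=\min\{x,1-x\}$. By~\eqref{eq:sums} and~\eqref{eq:mu},
\[
 \sigma(x)=\frac1{2h^2}\int_0^h\!\!\int_0^h\!\!\int_0^{|s-s'|}\mathcal G_r(x)\,dr\,ds\,ds' .
\]
Replacing $\mathcal G_r(x)$ by $(4\pi\nu r)^{-1/2}$ in this formula gives $\sigma_*$, because $\int_0^1\int_0^1|s-s'|^{1/2}\,ds\,ds'=8/15$. The method of images gives
\[
 \mathcal G_r(x)=(4\pi\nu r)^{-1/2}\sum_{j\in\mathbb Z}\big(e^{-j^2/(\nu r)}-e^{-(x+j)^2/(\nu r)}\big).
\]
Hence $|\mathcal G_r(x)-(4\pi\nu r)^{-1/2}|\lesssim r^{-1/2}e^{-d(x)^2/(\nu r)}$ for $r\le T$. The first bound in~\eqref{eq:rho} thus holds with $\rho=h^{1/2}e^{-d^2/(\nu h)}$.

Every $w\in H_{1/2}$ satisfies $|w(x)|\lesssim d(x)^{1/2}\|w\|_{H_{1/2}}$, and so $|\langle\rho,w\rangle|\lesssim h^{5/4}\|w\|_{H_{1/2}}$. The second bound in~\eqref{eq:rho} follows by duality and~\eqref{eq:S1}.
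\end{proof}

\subsection{The stochastic Ginzburg-Landau equation}

Take $\nu=1$, $f(u)=u-u^3$, $\xi=0$, and $\chi=1/6$, as in the example of~\cite{BJ}. The scheme of Corollary~\ref{cor:constant} is~\eqref{eq:recursion} with $N=\infty$ and
\[
 \tilde f(u)=\Big(1-\frac45\sqrt{\frac h\pi}\,\Big)u-u^3+\frac h2\,(u-u^3)(1-3u^2),
\]
where the argument is truncated at $\pm M^{1/6}$. For every $p\in[2,\infty)$ there exist $c,C\in(0,\infty)$ such that for all $M\in\N$,
\[
 c\,M^{-5/4}\le\sup_{t\in[0,T]}\Big(\E\big[\|X_t-\X_t\|_{L^2(0,1)}^p\big]\Big)^{1/p}\le C\,M^{-5/4}.
\]
By Theorem~\ref{thm:main}(iii), no method that samples $O(M)$ prescribed linear functionals of each mode of the noise has a higher order.

\end{document}
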